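\documentclass[journal,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\A{\mathbb{A}}
\def\vW{\vec{W}}
\def\Gopt{G_{\mathrm{opt}}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\ba{\bar{\alpha}}

\begin{document}

\title{Multi-user guesswork for dependent strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multi-user guesswork measures brute force security by the number of
(user, string) queries that an inquisitor needs in order to identify
$U$ out of $V$ secret strings. Its large deviations are known when the
users are independent and have smooth specific R\'enyi entropies. For
dependent users, the growth rate of the average is known when the
source is memoryless and $U=V$.

Here we allow dependent users, side information, adaptive strategies
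and every $U\le V$. For any joint distribution, one strategy is within
a factor $4$ of all others in stochastic order, and $4$ cannot be
improved. We prove a Large Deviation Principle for the optimal
guesswork and identify its rate function, under either a smoothness
condition that includes the known independent case or a mixing
condition that needs no smoothness. For memoryless sources the rate
function is single-letter, which covers the previously posed case of
strings tied together by an MDS code. We then prove a Large Deviation
Principle for every finite-state hidden Markov source, with no further
hypothesis, and show that it can fail with countably many states.
\end{abstract}

\section{Introduction}

A system protected by passwords or keys can be attacked by trying
candidates one after another. The number of trials needed is called
guesswork. Massey \cite{Massey} found Shannon entropy to be a poor guide
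to its average, and Arikan \cite{Arikan} identified the right quantity
for long strings. If $W_k$ consists of $k$ i.i.d.\ characters and
$G(W_k)$ is its rank in order of decreasing probability, then
\begin{align*}
\lim_{k\to\infty}\frac1k\log E(G(W_k)^\rho)
=\rho R\left(\frac1{1+\rho}\right)\quad\text{for }\rho>0,
\end{align*}
where $R(\beta)$ is the R\'enyi entropy of order $\beta$. After
extensions to sources with memory \cite{MS,PS,HS}, Christiansen and
Duffy \cite{CD} showed that $Z_k=k^{-1}\log G(W_k)$ satisfies a Large
Deviation Principle (LDP). This means that, for a lower semi-continuous
rate function $I$, all open $O$ and all closed $F$,
\begin{align*}
\liminf_{k\to\infty}\frac1k\log P(Z_k\in O)\ge-\inf_OI,\qquad
\limsup_{k\to\infty}\frac1k\log P(Z_k\in F)\le-\inf_FI.
\end{align*}

Christiansen, Duffy, Calmon and M\'edard \cite{CDCM} considered $V$
users and an inquisitor who must identify any $U$ of their strings.
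Their main result, \cite[Theorem 5]{CDCM}, is an LDP for independent
users whose specific R\'enyi entropies are continuously differentiable.
They left open the case of dependent strings, singling out $V$ strings
that are linear functions of $U$ independent ones, as in coded storage.

Dependence changes the problem. An identified string carries information
about the others, and so does a failed guess. Even guessing each user's
strings in order of likelihood can be exponentially suboptimal. In the
present work we determine the large deviations of the best adaptive
attack.

\section{Summary of contribution}

Our approach rests on two observations. To succeed early, the inquisitor
must be fortunate along a \emph{path}: a sequence of $U$ users, each easy
to guess given its predecessors. To be delayed, the inquisitor must be
stopped at a \emph{cut}: a set of fewer than $U$ users, given whose
strings all the others are hard to guess. We establish the following.

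\begin{itemize}
\item For every joint distribution, some strategy is stochastically
optimal up to a factor $4$. This constant is best possible, even for
independent users (Theorem \ref{thm:four}).
\item The optimal guesswork satisfies an LDP whose rate function is a
minimum over paths to the left of its zero and a minimum over cuts to
the right (Theorem \ref{thm:main}). This contains
\cite[Theorem 5]{CDCM}. It also applies to all stationary $\psi$-mixing
sources, without independence or differentiability.
\item For memoryless sources the whole rate function has a single-letter
form (Corollary \ref{cor:iid}). For systematic Maximum Distance
Separable (MDS) codes we evaluate it (Corollary \ref{cor:mds}).
\item An LDP holds for every finite-state hidden Markov source, including
reducible, periodic and non-stationary ones (Theorem \ref{thm:hmm}).
\item Some hypothesis is unavoidable. Neither the existence of the
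R\'enyi entropies nor stationarity with exponential $\phi$-mixing
implies an LDP (Section \ref{sec:counter}).
\end{itemize}

\section{The impact of dependence on expected guesswork, an example}

Suppose that two users hold independent strings of Bernoulli$(1/4)$ bits
and that $U=2$. The average guesswork grows at rate $R(1/2)\approx0.900$
bits per character. By \cite{CDCM}, a third independent user of the same
kind lowers this to $R(2/3)\approx0.869$, and further users drive it
towards $R(1)\approx0.811$. If the third user instead holds the
modulo-two sum of the first two strings, the rate stays at $R(1/2)$. We
shall see that, for identically distributed memoryless data, the parity
strings of a systematic MDS code leave the entire rate function
unchanged, however many of them there are.

Section \ref{sec:related} reviews related work. Sections
\ref{sec:strategy} and \ref{sec:fixed} treat strings of fixed length.
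The main theorem is in Section \ref{sec:results} and its extension to
finite-state sources is in Section \ref{sec:hmm}. Examples follow in
Sections \ref{sec:examples} and \ref{sec:counter}, and Section
\ref{sec:disc} concludes.

\section{A brief overview of related work}
\label{sec:related}

Merhav and Arikan's cipher model \cite{MA} is an early instance of
guessing one string out of two. Li \cite{Li} added side information to
the LDPs of \cite{CD,CDCM}, keeping both differentiability and
independence across users. For one memoryless string, explicit tail
exponents were found by Beirami et al.\ \cite{Beirami} and, with side
information, by Girish, Motter and Telatar \cite{GMT}.

The closest work on dependent strings is that of Graczyk, Lapidoth and
Yan \cite{GLY}. They give a single-letter growth rate for the least
expected number of guesses needed to recover all components of a
correlated memoryless source, which is the case $U=V$. Graczyk and Sason
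\cite{GS} study guessing an ancillary string before the target, and
Bracher, Hof and Lapidoth \cite{BHL} study guessing a secret from stored
hints. We know of no earlier LDP for dependent users.

Several of our tools are borrowed. Doubling and the constant $4$ come
from online bidding; see Chrobak et al.\ \cite{CKNY}. Variational
formulae for single-user guessing exponents appear in \cite{PS,HS}. Our
use of differentiability is modeled on the G\"artner--Ellis theorem
\cite{DZ}, and the use of separated blocks under $\psi$-mixing is
classical; see Bryc \cite{Bryc}. Large deviations of mixtures and of
reducible chains are studied in \cite{DiZa,Daures}. Our last example is
in the spirit of the Doeblin chains of Bryc and Dembo \cite{BD}.

\section{Optimal strategies}
\label{sec:strategy}

Let $\A$ be an alphabet of size $m\ge2$ and let
$\vW=(W^{(0)},W^{(1)},\ldots,W^{(V)})$ be strings in $\A^k$ with an
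arbitrary joint law $P$. User $v\ge1$ holds $W^{(v)}$. The inquisitor
knows $P$ and the side information $W^{(0)}$, which may be constant. The
$t$-th \emph{column} is the vector of the $t$-th characters of these
strings. For a set $B$ of users, put $W^B=(W^{(v)})_{v\in B\cup\{0\}}$.
Logarithms are natural and $\kappa=(V+1)\log m$.

\begin{definition}
A strategy $S$ chooses each query ``is $W^{(v)}=w$?'' as a possibly
randomized function of $W^{(0)}$ and the previous answers. Its guesswork
$G_S$ is the number of queries made until $U$ distinct users have
returned a positive answer. We put $s(n)=\max_SP(G_S\le n)$ and let
$\Gopt$ be a random variable with distribution function $s$.
\end{definition}

For each $n$ the maximum is attained by a deterministic strategy, and
$1\le\Gopt\le Vm^k$. Write $Y\preceq Y'$ if $P(Y\le n)\ge P(Y'\le n)$
for all $n$. Then $\Gopt\preceq G_S$ for every $S$. It was observed in
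\cite{CDCM} that no strategy need be best for all $n$ at once. The next
theorem gives the exact worst-case size of this obstruction.

\begin{theorem}
\label{thm:four}
For every $P$, $U$ and $V$ there is a strategy $S^*$ with
$\Gopt\preceq G_{S^*}\preceq4\Gopt$. For every $c<4$ there is a system of
independent users with $U=1$ in which no strategy satisfies
$G_S\preceq c\,\Gopt$.
\end{theorem}

\begin{proof}
For $j=0,1,\ldots$ in turn, let $S^*$ run afresh, for $2^j$ queries, a
strategy attaining $s(2^j)$. Given an integer $n\ge1$, choose $j$ with
$n\le2^j<2n$. Round $j$ ends before query $4n$, so
$P(G_{S^*}\le4n)\ge s(n)$.

For the second claim we recall the lower bound for online bidding. If $N$
is large, there are no integers $0=b_0<b_1<\cdots<b_r=N$ with
\begin{align}
\label{eq:bid}
b_1+\cdots+b_j\le c(b_{j-1}+1)\quad\text{for }1\le j\le r.
\end{align}
Indeed, $u_j=b_1+\cdots+b_j-c$ would satisfy $u_{j+1}\le c(u_j-u_{j-1})$.
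For $j\ge4$ the ratios $q_j=u_j/u_{j-1}$ exceed $1$, and
$q_{j+1}\le c(1-1/q_j)\le(c/4)q_j$. As $b_j\le4(b_{j-1}+1)$, the ratio
$q_4$ is bounded. Hence $r$, and then $b_r$, are bounded in terms of $c$.

Fix such an $N$ and take $V=N$, $k=1$, $m=9N$ and no side information.
Let $\epsilon_v=\epsilon^{2^v}$, with $\epsilon\le1/2$. With probability
$1-\epsilon_v$ user $v$ picks uniformly from a set $A_v$ of size $v$, and
otherwise uniformly from $8N$ other characters. Thus
$1-s(v)\le\epsilon_v$.

As $U=1$, a deterministic strategy is a fixed sequence of queries. Call
$v$ \emph{bad} if the first $\lfloor cv\rfloor$ queries exhaust no $A_u$
with $u\ge v$. Some $v$ is bad, since otherwise the successive record
values of $u$ among the exhausted sets would satisfy \eqref{eq:bid}. For
bad $v$, independence gives
\begin{align*}
P(G_S>cv)\ge\prod_{u<v}\frac{\epsilon_u}2\prod_{u\ge v}\frac1{2N}
\ge(2N)^{-N}\epsilon^{-2}\epsilon_v>N\epsilon_v,
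\end{align*}
once $\epsilon$ is small enough. For a randomized strategy some $v$ is
bad with probability at least $1/N$, and so $P(G_S>cv)>1-s(v)$.
\end{proof}

If $Y_k\preceq Y'_k\preceq c_kY_k$, coupling by quantiles gives
$Y_k\le Y_k'\le c_kY_k$. When $\log c_k=o(k)$, an LDP or a moment growth
rate therefore passes from either sequence to the other. In particular,
all our asymptotic results for $\Gopt$ hold for the actual strategy
$S^*$, which is asymptotically optimal in the sense of \cite{CDCM}.

\section{Bounds for strings of fixed length}
\label{sec:fixed}

\begin{definition}
A link is a pair $e=(v,B)$, where $B$ is a set of fewer than $U$ users
and $v$ is a user outside $B$. A path is a set of links
$\{(v_i,\{v_1,\ldots,v_{i-1}\}):1\le i\le U\}$ with $v_1,\ldots,v_U$
distinct. The cut at $B$ is the set of links $\{(v,B):v\notin B\}$. The
collections of paths and of cuts are denoted by $\Pi$ and $\Gamma$.
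\end{definition}

Paths and cuts are regarded as distinct objects even when $V=1$. A
\emph{list of size $n$} for the link $(v,B)$ assigns a set of at most $n$
strings to each value of $W^B$. It \emph{hits} if $W^{(v)}$ is in that
set, and \emph{misses} otherwise. Optimizing over one list of size $n$
for each link of $C$, define
\begin{align*}
s_C(n)&=\max P(\text{all lists hit})\quad\text{for }C\in\Pi,\\
f_C(n)&=\min P(\text{all lists miss})\quad\text{for }C\in\Gamma.
\end{align*}
These non-adaptive quantities control both tails of the adaptive problem.

\begin{lemma}
\label{lem:lists}
For every $n>0$,
\begin{align*}
\max_{C\in\Pi}s_C(n/V)\le s(n)\le\sum_{C\in\Pi}s_C(n),\qquad
\max_{C\in\Gamma}f_C(n)\le1-s(n)\le\sum_{C\in\Gamma}f_C(n/V^2).
\end{align*}
\end{lemma}

\begin{proof}
Querying the lists of a path in order gives the first inequality. For the
last, whenever the set of identified users is $B$, query the optimal lists
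of size $n/V^2$ for the cut at $B$ until one hits. This uses at most $n$
queries in all, and fails only if all the lists of some cut miss.

For the other two, fix a deterministic strategy. Given $B$ and a value of
$W^B$, simulate $\lfloor n\rfloor$ queries, answering truthfully for
users in $B$ and negatively for the rest. The strings proposed for
$v\notin B$ define a list of size $n$ for $(v,B)$. The true run makes the
same queries as the simulation up to and including the first successful
query to a user outside $B$. So if that user is $v$, and the query is made
by time $n$, the list for $(v,B)$ hits. Consequently, on the event
$G_S\le n$, some list of every cut hits, and all lists hit along the path
given by the order of identification.
\end{proof}

We now introduce the quantity that replaces R\'enyi entropy. For a law
$\mu$ of $\vW$ and a link $e=(v,B)$, let $H_\mu(e)=H_\mu(W^{(v)}|W^B)$ be
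the conditional Shannon entropy. Let $D$ denote relative entropy. Put
\begin{align*}
\cD_C=[-1,0]^C\text{ for a path},\qquad
\cD_C=[0,\infty)^C\text{ for a cut}.
\end{align*}
For $\alpha\in\cD_C$ write $\ba=\sum_e\alpha_e$ and
$|\alpha|=\sum_e|\alpha_e|$, and define
\begin{align}
\label{eq:Phi}
F_\alpha(\mu)=\sum_{e\in C}\alpha_eH_\mu(e)-D(\mu\|P),\qquad
\Phi_C(P,\alpha)=\max_{\mu\ll P}F_\alpha(\mu).
\end{align}
For one user without side information, $\Phi_C$ is $\alpha$ times the
R\'enyi entropy of order $1/(1+\alpha)$. In general, $k^{-1}\Phi_C$ is
convex in $\alpha$, vanishes at $0$ and has Lipschitz constant $\log m$.

We use two standard facts. The first is the variational formula
\begin{align}
\label{eq:gibbs}
\log E_P\exp(f)=\max_\mu\,(E_\mu f-D(\mu\|P)).
\end{align}
The second is the minimax theorem \cite{Sion}: supremum and infimum may be
exchanged for a continuous concave-convex function on a product of convex
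sets, one of which is compact.

\begin{lemma}
\label{lem:chernoff}
For $n\ge1$ and $\alpha\in\cD_C$, the quantity
$n^{-\ba}\exp(\Phi_C(P,\alpha))$ is an upper bound on $s_C(n)$ if $C$ is
a path, and on $f_C(n)$ if $C$ is a cut.
\end{lemma}

\begin{proof}
For a path, let $\mu$ be $P$ conditioned on all the optimal lists hitting.
Then $D(\mu\|P)=-\log s_C(n)$ and $H_\mu(e)\le\log n$. As $\alpha\le0$,
we obtain $\Phi_C\ge\ba\log n+\log s_C(n)$.

For a cut, write $H_\mu(e)=\inf_{q_e}E_\mu(-\log q_e)$, where
$q_e=q_e(W^{(v)}|W^B)$ ranges over strictly positive conditional laws. As
$\alpha\ge0$, the minimax theorem and \eqref{eq:gibbs} give
\begin{align*}
\Phi_C(P,\alpha)=\inf_{(q_e)}\log E_P\prod_{e\in C}q_e^{-\alpha_e}.
\end{align*}
The lists $\{w:q_e(w|W^B)\ge1/n\}$ have size $n$. If they all miss, then
$\prod_eq_e^{-\alpha_e}\ge n^{\ba}$. Now apply Markov's inequality.
\end{proof}

For a path, put $\cK_C=\cD_C$ and $\chi(u)=u^+$. For a cut and a given
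$b>0$, put $\cK_C=[0,b]^C$ and $\chi(u)=b(-u)^+$.

\begin{lemma}
\label{lem:Phi}
Let $C$ be a path or a cut and let $\alpha\in\cD_C$.
\begin{enumerate}
\item[(a)] For every real $z$,
\begin{align}
\label{eq:dual}
\max_{\alpha\in\cK_C}\big(z\ba-\Phi_C(P,\alpha)\big)
=\min_\mu\Big(D(\mu\|P)+\sum_{e\in C}\chi(H_\mu(e)-z)\Big).
\end{align}
\item[(b)] If $P=\bigotimes_jP^j$ is a product over blocks of columns,
then $\Phi_C(P,\alpha)=\sum_j\Phi_C(P^j,\alpha)$, and the minimum in
\eqref{eq:dual} is attained at a product law.
\item[(c)] If $P\le KP'$, then
$\Phi_C(P,\alpha)\le\Phi_C(P',\alpha)+\log K$.
\item[(d)] Deleting $j$ columns changes each $H_\mu(e)$ by at most
$\kappa j$, and $\Phi_C(P,\alpha)$ by at most $|\alpha|\kappa j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $-D(\mu\|P)=H_\mu(\vW)+E_\mu\log P$ and, along a path,
\begin{align*}
H_\mu(\vW)=H_\mu(W^{(0)})+\sum_{e\in C}H_\mu(e)
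+H_\mu(\vW|W^{\{v_1,\ldots,v_U\}}).
\end{align*}
So for paths as well as cuts, $F_\alpha(\mu)$ is $E_\mu\log P$ plus a
non-negative combination of conditional entropies. It is thus concave in
$\mu$, and (a) is the minimax theorem for $z\ba-F_\alpha(\mu)$.

Conditional entropy is subadditive over blocks. If $P$ is a product,
replacing $\mu$ by the product of its block marginals therefore decreases
no $F_\alpha$, which gives (b). Part (c) is immediate from
\eqref{eq:Phi}.

For (d), deletion lowers each of $H_\mu(W^{B\cup\{v\}})$ and $H_\mu(W^B)$
by an amount in $[0,\kappa j]$. Taking marginals does not increase $D$.
Conversely, a law of the retained columns can be extended without
changing $D$, by drawing the deleted columns from their conditional law
under $P$.
\end{proof}

\section{Asymptotic performance of optimal strategies}
\label{sec:results}

Fix $U$, $V$ and $\A$, and let $P_k$ be the law of the strings of length
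$k$. When the limits exist, define
\begin{align}
\label{eq:Lambda}
\Lambda_C(\alpha)=\lim_{k\to\infty}\frac1k\Phi_C(P_k,\alpha)
\quad(\alpha\in\cD_C),\qquad
I_C(x)=\sup_{\alpha\in\cD_C}\big(x\ba-\Lambda_C(\alpha)\big).
\end{align}

\begin{definition}
The source $\{P_k\}$ is regular if $\Lambda_C$ exists for every path and
cut, and at least one of the following holds.
\begin{enumerate}
\item[(A)] Smoothness. Each $\Lambda_C$ is differentiable in the interior
of $\cD_C$, the limits $h(e)=\lim_kk^{-1}H_{P_k}(e)$ exist, and
\begin{align}
\label{eq:lin}
\Lambda_C(\alpha)=\sum_{e\in C}\alpha_eh(e)+o(|\alpha|)
\quad\text{as }\alpha\to0\text{ in }\cD_C.
\end{align}
\item[(B)] $\psi$-mixing. For every $K>1$ there is a $g$ such that
\begin{align*}
K^{-1}P_k(A)P_k(A')\le P_k(A\cap A')\le KP_k(A)P_k(A')
\end{align*}
for all $k$ and $t$, all $A$ determined by the columns up to $t$, and all
$A'$ determined by the columns after $t+g$.
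\end{enumerate}
\end{definition}

Under (B) we use the following construction. Given $K$, $g$ and a length
$l$, select $r=\lfloor k/(l+g)\rfloor$ \emph{windows} of $l$ consecutive
columns, separated by gaps of $g$ columns. Let $P_k^{\rm win}$ be their
joint law and $P_k'$ the product of their individual laws. By induction
on $r$, and then by Lemma \ref{lem:Phi}(c) and (d),
\begin{gather}
\label{eq:win}
K^{-r}P_k'\le P_k^{\rm win}\le K^rP_k',\\
\label{eq:win2}
|\Phi_C(P_k,\alpha)-\Phi_C(P_k',\alpha)|\le r\log K+|\alpha|\kappa(k-rl).
\end{gather}
We also use that a variable $Y$ with mass function $p$ and at most $N$
values satisfies
\begin{align}
\label{eq:info}
E(1/p(Y))\le N,\quad\text{and so}\quad
P(-\log p(Y)>\log N+u)\le\exp(-u).
\end{align}

\begin{lemma}
\label{lem:mix}
Assume (B). If the $P_k$ are the marginals of a stationary process, then
all $\Lambda_C$ exist, so that the source is regular. Whenever all
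$\Lambda_C$ exist, the limits $h(e)$ exist and \eqref{eq:lin} holds.
\end{lemma}

\begin{proof}
In the stationary case $\Phi_C(P_k',\alpha)=r\Phi_C(P_l,\alpha)$. By
\eqref{eq:win2}, every limit point of $k^{-1}\Phi_C(P_k,\alpha)$ is within
$O(1/l)$ of $l^{-1}\Phi_C(P_l,\alpha)$. As $l$ is arbitrary, the limit
exists.

For the second claim, fix $\delta>0$ and any set $B$ of users. Let $Y_j$
be the part of $W^B$ in window $j$ and let $Y=(Y_1,\ldots,Y_r)$. Split
$T=-\log P_k(W^B)$ as $T_1+T_2+T_3$, where
\begin{align*}
T_1=-\sum_j\log P_k(Y_j),\qquad T_3=-\log P_k(W^B|Y),
\end{align*}
and $T_2$ is a function of $Y$ with $|T_2|\le r\log K$. Let
$0<\tau\le1/2$ and $t=\tau/l$.

By \eqref{eq:info}, the non-negative variable $-l^{-1}\log P_k(Y_j)$
exceeds $\kappa+u$ with probability at most $\exp(-u)$. Its centered
cumulant generating function at $\pm\tau$ is therefore at most $c\tau^2$,
with $c$ depending only on $\kappa$. By \eqref{eq:win},
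$E\exp(\pm t(T_1-ET_1))\le K^r\exp(cr\tau^2)$. Also $T_3\ge0$ and
$ET_3\le\kappa(k-rl)$, while \eqref{eq:info} and Jensen's inequality give
$E(\exp(tT_3)|Y)\le\exp(t\kappa(k-rl))$. Combining these bounds,
\begin{align*}
\frac1{tk}\log E\exp(\pm t(T-ET))
\le c\tau+\frac{2\log K}{\tau}+\kappa\,\frac{k-rl}k.
\end{align*}
Choose $\tau$, then $K$ and $g$, and then $l$, so that the right side is
at most $\delta$ for all large $k$.

By \eqref{eq:gibbs}, every $\mu\ll P_k$ now satisfies
$|E_\mu T-H_{P_k}(W^B)|\le\delta k+D(\mu\|P_k)/t$. Moreover
$0\le E_\mu T-H_\mu(W^B)\le D(\mu\|P_k)$. Applying this to $B$ and to
$B\cup\{v\}$ gives
$|H_\mu(e)-H_{P_k}(e)|\le2\delta k+3D(\mu\|P_k)/t$. Hence, for
$|\alpha|\le t/3$ and large $k$,
\begin{align*}
0\le\Phi_C(P_k,\alpha)-\sum_e\alpha_eH_{P_k}(e)\le2\delta k|\alpha|.
\end{align*}
As $\delta$ is arbitrary, taking $\alpha$ supported on one link shows that
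$h(e)$ exists, and then \eqref{eq:lin} follows.
\end{proof}

To match Lemma \ref{lem:chernoff} we need changes of measure under which
entropies determine list sizes. For laws $\mu_k$, write
$d_k=k^{-1}D(\mu_k\|P_k)$ and $y_{k,e}=k^{-1}H_{\mu_k}(e)$. Call
$\{\mu_k\}$ \emph{flat} on $C$ if, for each $e=(v,B)\in C$,
\begin{align*}
-\frac1k\log\mu_k(W^{(v)}|W^B)-y_{k,e}\to0
\quad\text{in }\mu_k\text{-probability}.
\end{align*}

\begin{lemma}
\label{lem:flat}
Let the source be regular, $x\ge0$, $I_C(x)<\infty$ and $\epsilon>0$.
There is a sequence that is flat on $C$ and satisfies, for all large $k$,
\begin{align*}
d_k+\sum_{e\in C}(y_{k,e}-x)^+\le I_C(x)+\epsilon
&\quad\text{if $C$ is a path},\\
d_k\le I_C(x)+\epsilon\ \text{ and }\ \min_{e\in C}y_{k,e}\ge x-\epsilon
&\quad\text{if $C$ is a cut}.
\end{align*}
\end{lemma}

\begin{proof}
\emph{Case (A).} Fix an interior point $\alpha$ of $\cD_C$ and put
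$y=\nabla\Lambda_C(\alpha)$. Suppose that
$F_\alpha(\nu_k)\ge\Phi_C(P_k,\alpha)-o(k)$ along some subsequence. Since
\begin{align*}
\Phi_C(P_k,\alpha')\ge F_\alpha(\nu_k)
+\sum_e(\alpha'_e-\alpha_e)H_{\nu_k}(e)\quad\text{for all }\alpha'\in\cD_C,
\end{align*}
every limit point of $(k^{-1}H_{\nu_k}(e))_e$ is a subgradient of
$\Lambda_C$ at $\alpha$, and so equals $y$. In particular, maximizers
$\mu_k$ of $F_\alpha$ satisfy $y_{k,e}\to y_e$ and
$d_k\to d:=\sum_e\alpha_ey_e-\Lambda_C(\alpha)$.

We claim that these maximizers are flat. Revealing whether an event $A$
occurred changes the average of each term of $F_\alpha$ by at most
$\log2$ times the modulus of its coefficient. With $p=\mu_k(A)>0$, this
gives
\begin{align*}
F_\alpha(\mu_k)\le pF_\alpha(\mu_k(\cdot|A))+(1-p)\Phi_C(P_k,\alpha)
+(1+|\alpha|)\log2.
\end{align*}
So conditioning on an event of probability bounded away from zero loses
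only $O(1)$ in $F_\alpha$. Let $X_k=-k^{-1}\log\mu_k(W^{(v)}|W^B)$ and
$A_k=\{X_k\le y_e-\delta\}$, where $\delta>0$. On $A_k$, each value of
$W^B$ allows at most $\exp(k(y_e-\delta))$ values of $W^{(v)}$, so the
conditioned law has $H(e)\le k(y_e-\delta)$. By the first paragraph,
$\mu_k(A_k)\to0$. Since $X_k\ge0$ and $E_{\mu_k}X_k\to y_e$, it follows
that $E_{\mu_k}|X_k-y_e|\to0$, proving the claim.

It remains to choose $\alpha$. Put $\eta=\epsilon/(2V)$. For a path,
minimize
$\Lambda_C(\alpha)-x\ba-\eta\sum_e\log(-\alpha_e(1+\alpha_e))$ on
$(-1,0)^C$. At the minimum, $y_e-x=\eta/\alpha_e+\eta/(1+\alpha_e)$, and
so
\begin{align*}
d+\sum_e(y_e-x)^+
&=x\ba-\Lambda_C(\alpha)
+\sum_e\max\{\alpha_e(y_e-x),(1+\alpha_e)(y_e-x)\}\\
&\le I_C(x)+V\eta.
\end{align*}
For a cut, minimize
$\Lambda_C(\alpha)-(x-\epsilon)\ba-\eta\sum_e\log\alpha_e$ on
$(0,\infty)^C$. This function is at least
$\sum_e(\epsilon\alpha_e-\eta\log\alpha_e)-I_C(x)$, so the minimum is
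attained. There $y_e=x-\epsilon+\eta/\alpha_e>x-\epsilon$ and
$d=(x-\epsilon)\ba+|C|\eta-\Lambda_C(\alpha)\le I_C(x)+V\eta$.

\emph{Case (B).} Take $K=2$ and $l=\lfloor\sqrt k\rfloor$, so that $r$ and
$k-rl$ are $O(\sqrt k)$. For a cut, take $b>I_C(x)/\epsilon$. By
\eqref{eq:win2} and the Lipschitz bound,
$k^{-1}\Phi_C(P_k',\cdot)\to\Lambda_C$ uniformly on $\cK_C$. Lemma
\ref{lem:Phi}(a) and (b) then provide a law $\nu_k$ with independent
windows such that
\begin{align*}
D(\nu_k\|P_k')+\sum_e\chi(H_{\nu_k}(e)-kx)\le kI_C(x)+o(k).
\end{align*}
Extend $\nu_k$ to $\mu_k$ by drawing the other columns from their
conditional law under $P_k$. By \eqref{eq:win} and Lemma
\ref{lem:Phi}(d), $d_k+\sum_e\chi(y_{k,e}-x)\le I_C(x)+o(1)$, which gives
the stated inequalities.

Finally, for any set $B$ of users, $-\log\mu_k(W^B)$ is the sum of $r$
independent window terms and a non-negative remainder with mean
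$O(\sqrt k)$. By \eqref{eq:info}, the window terms have total variance
$O(rl^2)=o(k^2)$. Thus $k^{-1}(-\log\mu_k(W^B)-H_{\mu_k}(W^B))\to0$ in
probability. Subtracting these statements for $B\cup\{v\}$ and $B$ gives
flatness.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
For a regular source and any $1\le U\le V$,
\begin{align}
\label{eq:xstar}
x^*:=\min_{C\in\Pi}\max_{e\in C}h(e)=\max_{C\in\Gamma}\min_{e\in C}h(e).
\end{align}
The processes $\{k^{-1}\log\Gopt\}$ and $\{k^{-1}\log G_{S^*}\}$ satisfy
the LDP with rate function
\begin{align}
\label{eq:rate}
I(x)=\begin{cases}
\min_{C\in\Pi}I_C(x)&\text{if }0\le x\le x^*,\\
\min_{C\in\Gamma}I_C(x)&\text{if }x\ge x^*,
\end{cases}
\end{align}
and $I(x)=\infty$ for $x<0$. It has compact level sets and its only zero
is $x^*$. For every real $\rho$,
$k^{-1}\log E(\Gopt^\rho)\to\sup_x(\rho x-I(x))$. For $\rho>0$,
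\begin{align}
\label{eq:moment}
\lim_{k\to\infty}\frac1k\log\min_SE(G_S^\rho)
=\max_{C\in\Gamma}\ \min\{\Lambda_C(\alpha):\alpha\ge0,\ \ba=\rho\}.
\end{align}
\end{theorem}

\begin{proof}
\emph{Shape of $I$.} Given a path and a set $B$ with $|B|<U$, let $v_i$ be
the first user of the path outside $B$. Conditioning reduces entropy, so
$h(v_i,B)\le h(v_i,\{v_1,\ldots,v_{i-1}\})$. This gives ``$\ge$'' in
\eqref{eq:xstar}. For ``$\le$'', build a path greedily, always taking the
link with least $h$ in the cut at the users already chosen.

Taking $\mu=P_k$ in \eqref{eq:Phi} gives
$\Lambda_C(\alpha)\ge\sum_e\alpha_eh(e)$. Together with \eqref{eq:lin},
which holds in both cases by Lemma \ref{lem:mix}, this shows that
\begin{align*}
I_C(x)=0\iff
\begin{cases}
x\ge\max_{e\in C}h(e)&\text{for a path},\\
x\le\min_{e\in C}h(e)&\text{for a cut}.
\end{cases}
\end{align*}
So $I$ vanishes exactly at $x^*$. Each $I_C$ is non-negative, convex and
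lower semi-continuous. It is finite for a path, and infinite beyond
$\log m$ for a cut. By convexity, it increases strictly away from its
zeros while it is finite. Hence $I$ has compact level sets, is strictly
decreasing on $[0,x^*]$, and satisfies $I(x')>I(x)$ whenever
$x'>x\ge x^*$ and $I(x)<\infty$.

\emph{Lower bounds for lists.} Let $x\ge0$ with $I_C(x)<\infty$, and take
$\mu_k$ from Lemma \ref{lem:flat}. The data processing inequality gives
$\mu_k(A)\log(1/P_k(A))\le kd_k+\log2$. Therefore
\begin{align}
\label{eq:change}
\mu_k(A_k)\to1\quad\text{implies}\quad P_k(A_k)\ge\exp(-kd_k-o(k)).
\end{align}

For a path, consider the lists
$\{w:\mu_k(w|W^B)\ge\exp(-k(y_{k,e}+\epsilon))\}$, which have size
$\exp(k(y_{k,e}+\epsilon))$. By flatness, the event $A_k$ that they all hit
satisfies $\mu_k(A_k)\to1$. Independently replace each set having more than
$\exp(kx)$ elements by a uniformly random subset with
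$\lfloor\exp(kx)\rfloor$ elements. A given outcome in $A_k$ is still hit
by all lists with probability at least
$2^{-U}\exp(-k\sum_e(y_{k,e}+\epsilon-x)^+)$. Averaging, applying
\eqref{eq:change} and letting $\epsilon\downarrow0$, we obtain
\begin{align}
\label{eq:slow}
\liminf_{k\to\infty}\frac1k\log s_C(\exp(kx))\ge-I_C(x).
\end{align}

For a cut, let $\delta>0$ and $\epsilon<\delta/2$. By flatness, outside an
event of $\mu_k$-probability $o(1)$ we have
$\mu_k(W^{(v)}|W^B)\le\exp(-k(x-2\epsilon))$. Any list of size
$\exp(k(x-\delta))$ thus hits with $\mu_k$-probability at most
$o(1)+\exp(-k(\delta-2\epsilon))$. Applying \eqref{eq:change} to the event
that all the optimal lists miss gives
\begin{align}
\label{eq:flow}
\liminf_{k\to\infty}\frac1k\log f_C(\exp(k(x-\delta)))\ge-I_C(x).
\end{align}

\emph{The LDP.} Put $Z_k=k^{-1}\log\Gopt$ and let $\delta>0$. Lemmas
\ref{lem:lists} and \ref{lem:chernoff}, with \eqref{eq:slow} and
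\eqref{eq:flow}, give for $0\le x<x^*$
\begin{align*}
\limsup_k\frac1k\log P(Z_k\le x)\le-I(x)
\le\liminf_k\frac1k\log P(Z_k<x+\delta),
\end{align*}
and for $x>x^*$
\begin{align*}
\limsup_k\frac1k\log P(Z_k\ge x)\le-I(x)
\le\liminf_k\frac1k\log P(Z_k>x-\delta).
\end{align*}
For a closed set not containing $x^*$, the LDP upper bound follows by
using its nearest points on either side of $x^*$. For other closed sets
it is trivial. In particular $Z_k\to x^*$ in probability, which gives the
lower bound at $x^*$. If $x>x^*$ and $I(x)<\infty$, then
\begin{align*}
P(|Z_k-x|<\delta)=P(Z_k>x-\delta)-P(Z_k\ge x+\delta).
\end{align*}
The last term is exponentially smaller than the one before it, because
$I(x+\delta)>I(x)$. This gives the lower bound at $x$. The case
$0\le x<x^*$ is symmetric, the subtracted term being zero if $x<\delta$.

\emph{Moments.} As $Z_k$ is uniformly bounded, Varadhan's lemma
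\cite[Theorem 4.3.1]{DZ} gives the limit $\sup_x(\rho x-I(x))$. For
$\rho>0$, points below $x^*$ do not affect the supremum, so it equals
$\max_{C\in\Gamma}\sup_x(\rho x-I_C(x))$. By \eqref{eq:Lambda}, $I_C$ is
the convex conjugate of
$\rho\mapsto\min\{\Lambda_C(\alpha):\alpha\ge0,\ba=\rho\}$, which is finite
and convex on $[0,\infty)$. Convex duality and Theorem \ref{thm:four} give
\eqref{eq:moment}.
\end{proof}

Equation \eqref{eq:xstar} says that a greedy attack achieves the typical
growth rate: always target the string of least entropy given those already
known. In \eqref{eq:moment}, the order of the moment is shared among the
users who remain unidentified at the hardest cut.

\begin{corollary}
\label{cor:indep}
Let the users be independent, without side information, and let their
specific R\'enyi entropies $R^{(v)}(\beta)$ exist and be differentiable
for $\beta>0$. Then the source is regular, and \eqref{eq:rate} is the rate
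function of \cite[Theorem 5]{CDCM}.
\end{corollary}

\begin{proof}
For a path or a cut, the chain rule and independence give
\begin{align*}
D(\mu\|P_k)\ge\sum_{(v,B)\in C}
E_\mu D\big(\mu(W^{(v)}\in\cdot\,|W^B)\,\big\|\,P_k(W^{(v)}\in\cdot)\big).
\end{align*}
So \eqref{eq:Phi} is at most the sum of the single-user maxima, and a
product law attains that sum. Hence
$\Lambda_C(\alpha)=\sum_{e=(v,B)\in C}\alpha_eR^{(v)}(1/(1+\alpha_e))$,
extended by continuity to $\alpha_e=-1$. R\'enyi entropy is monotone in its
order, so continuity at $1$ gives $h(v,B)=R^{(v)}(1)$. Thus (A) holds.

Let $\delta^{(v)}$ and $\gamma^{(v)}$ be the parts of user $v$'s own rate
function to the left and right of $R^{(v)}(1)$, extended by zero. Then
$x^*$ is the $U$-th smallest $R^{(v)}(1)$. Below $x^*$, \eqref{eq:rate} is
the least sum of $\delta^{(v)}$ over $U$ users. Above $x^*$, it is the
least sum of $\gamma^{(v)}$ over $V-U+1$ users. The expression in
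\cite{CDCM} minimizes the total of two such sums over sets that share
exactly one user. The two expressions agree, because a minimizing set for
the relevant sum can be chosen so that the other sum vanishes.
\end{proof}

\begin{corollary}
\label{cor:iid}
Let the columns be i.i.d.\ with any law $P_1$ on $\A^{V+1}$. Then Theorem
\ref{thm:main} holds with $h(e)=H_{P_1}(e)$ and
\begin{align*}
I_C(x)&=\min_Q\Big(D(Q\|P_1)+\sum_{e\in C}(H_Q(e)-x)^+\Big)
&&\text{for }C\in\Pi,\\
I_C(x)&=\min\{D(Q\|P_1):H_Q(e)\ge x\text{ for all }e\in C\}
&&\text{for }C\in\Gamma,
\end{align*}
where $Q$ ranges over laws of one column and $\min\emptyset=\infty$. For
$\rho>0$, the growth rate \eqref{eq:moment} is
\begin{align}
\label{eq:iid}
\max_Q\Big(\rho\max_{|B|<U}\min_{v\notin B}H_Q(W^{(v)}|W^B)-D(Q\|P_1)\Big).
\end{align}
\end{corollary}

\begin{proof}
Condition (B) is trivial and $\Lambda_C=\Phi_C(P_1,\cdot)$ by Lemma
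\ref{lem:Phi}(b). Apply \eqref{eq:dual}, for a cut letting $b\to\infty$
and using compactness. Substituting into
$\max_{C\in\Gamma}\sup_x(\rho x-I_C(x))$ gives \eqref{eq:iid}.
\end{proof}

For $U=V$ without side information, the growth rate of the average in
\eqref{eq:iid} was first determined in \cite{GLY}. For $V=1$ the tail
exponents are those studied in \cite{Beirami,GMT}.

\section{Finite-state sources}
\label{sec:hmm}

Now let the $t$-th column be a fixed function of $\xi_t$, where
$\{\xi_t\}$ is a Markov chain on a finite set with any transition matrix
$M$ and any initial law. Random emissions are included by enlarging the
state. Such a source need not be regular. For instance, the guesswork of a
mixture of two Bernoulli sources can have two typical growth rates.

Index by $i$ the communicating classes that contain a cycle, and let
$\lambda_i$ be the spectral radius of $M$ on class $i$. By
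Perron--Frobenius theory \cite{Seneta} there are positive vectors $u,u'$
with the following property. For $a,b$ in class $i$, $M^n_{ab}$ vanishes
unless $n$ is congruent, modulo the period, to the difference of the cyclic
phases of $b$ and $a$, and along such $n$
\begin{align}
\label{eq:PF}
M^n_{ab}\sim\lambda_i^nu_au'_b.
\end{align}
When $M^{n-1}_{ab}>0$, the \emph{bridge} $P_n^{ab}$ is the law of $n$
columns of the chain started at $\xi_1=a$ and conditioned on $\xi_n=b$.

\begin{lemma}
\label{lem:bridge}
The bridges of class $i$ satisfy (B), uniformly in $a$, $b$ and $n$. As
$n\to\infty$, $n^{-1}\Phi_C(P_n^{ab},\alpha)$ tends to a limit
$\Lambda^i_C(\alpha)$ that does not depend on the end states.
\end{lemma}

\begin{proof}
Let $t<t'$, and let $j$ and $j'$ be possible states of the bridge at these
times. The ratio of their joint probability to the product of their
probabilities is
\begin{align*}
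\frac{M^{t'-t}_{jj'}M^{n-1}_{ab}}{M^{n-t}_{jb}M^{t'-1}_{aj'}}.
\end{align*}
All four exponents are at least $t'-t$ and have the right residues. By
\eqref{eq:PF}, the ratio tends to $1$ uniformly as $t'-t\to\infty$. The
Markov property now gives (B).

Fix a bridge $P_l^{ab}$ and consider any bridge $P_n^{a'b'}$ of the same
class with $n$ large. Below, implied constants depend only on $M$, $\alpha$
and $\kappa$. There is a possible trajectory from $a'$ to $b'$ containing
$r$ disjoint windows of length $l$, each running from $a$ to $b$, with
$n-rl=O(r+l)$. To build it, join the windows by paths of bounded length
and use \eqref{eq:PF} for a final piece of length $O(l)$.

By \eqref{eq:PF} again, the bridge agrees with this trajectory outside the
interiors of the windows with probability at least $\exp(-O(r+l))$. Given
that event, the windows are i.i.d.\ with law $P_l^{ab}$. Lemma
\ref{lem:Phi}(b)--(d) yields
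$\Phi_C(P_n^{a'b'},\alpha)\ge r\Phi_C(P_l^{ab},\alpha)-O(r+l)$. Hence
\begin{align*}
\liminf_{n\to\infty}\min_{a',b'}\frac1n\Phi_C(P_n^{a'b'},\alpha)
\ge\max_{a,b}\frac1l\Phi_C(P_l^{ab},\alpha)-O(1/l).
\end{align*}
Taking the upper limit as $l\to\infty$ completes the proof.
\end{proof}

Let $\Theta$ be the set of probability vectors $\theta=(\theta_i)$ such
that, with positive probability, the chain visits every class with
$\theta_i>0$. Let $I_\theta$ be the function \eqref{eq:rate} formed from
$\Lambda_C=\sum_i\theta_i\Lambda_C^i$, with $h$ read off from
\eqref{eq:lin}.

\begin{theorem}
\label{thm:hmm}
For every finite-state source and all $1\le U\le V$, the processes
$\{k^{-1}\log\Gopt\}$ and $\{k^{-1}\log G_{S^*}\}$ satisfy the LDP. The
rate function is the lower semi-continuous envelope of
\begin{align*}
J(x)=\inf_{\theta\in\Theta}\Big(I_\theta(x)-\sum_i\theta_i\log\lambda_i\Big).
\end{align*}
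\end{theorem}

\begin{proof}
Let the \emph{skeleton} $\sigma$ of $\xi_1,\ldots,\xi_k$ record the
classes visited, in order, together with the first state, last state and
time spent in each. The number $N_k$ of possible skeletons is at most
polynomial in $k$. Let $k\theta_i(\sigma)$ be the time spent in class $i$.
Classes without a cycle account for $O(1)$ steps, so by \eqref{eq:PF}
\begin{align}
\label{eq:skel}
\log P(\sigma)=k\sum_i\theta_i(\sigma)\log\lambda_i+O(1).
\end{align}

If $\sigma_k$ is a possible skeleton of length $k$, all limit points of
$\theta(\sigma_k)$ lie in $\Theta$. Conversely, each $\theta\in\Theta$ is
the limit of such a sequence defined for every $k$: insert cycles into a
trajectory that visits the required classes, and truncate it at time $k$.
Given $\sigma_k$, the source is a concatenation of independent bridges and
$O(1)$ fixed columns. If $\theta(\sigma_k)\to\theta$, Lemmas
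\ref{lem:bridge} and \ref{lem:Phi}(b) show that these conditional laws form
a regular source. By Theorem \ref{thm:main}, its optimal guesswork
satisfies the LDP with rate function $I_\theta$. The same holds along
subsequences, since the missing lengths can be filled in.

Let $s_\sigma$ be the function $s$ for the conditional law given $\sigma$,
and let $\bar G$ have distribution function
$\sum_\sigma P(\sigma)s_\sigma$. Conditioning on $\sigma$ gives
$\bar G\preceq\Gopt$. Running, one after another, the $N_k$ strategies
that attain the values $s_\sigma(n)$ gives $\Gopt\preceq N_k\bar G$. It
therefore suffices to treat $\bar G$.

For an open set and $\theta\in\Theta$, retain one skeleton $\sigma_k$ with
$\theta(\sigma_k)\to\theta$. Its LDP and \eqref{eq:skel}, optimized over
$\theta$, give the lower bound with $J$. For a closed set, bound the sum
over skeletons by $N_k$ times its largest term. Pass to a subsequence that
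attains the upper limit and along which the maximizing $\theta(\sigma_k)$
converge. This gives the upper bound with $J$. Both bounds persist when
$J$ is replaced by its lower semi-continuous envelope.
\end{proof}

\section{Dependent Statistics Examples}
\label{sec:examples}

We first consider the coded strings proposed in \cite{CDCM}. Let $\A$ be a
finite field and let $X^{(1)},\ldots,X^{(U)}$ be independent data strings
with i.i.d.\ characters of law $p$. User $v$ holds
$W^{(v)}=\sum_ja_{vj}X^{(j)}$, where any $U$ rows of $(a_{vj})$ are
linearly independent, and there is no side information. The code is
\emph{systematic} if each data string is held by some user. Corollary
\ref{cor:iid} gives the rate function for every such code. To compare it
with that of one data string, put
\begin{align*}
\delta(x)=\min_q\big(D(q\|p)+(H(q)-x)^+\big),\qquad
\gamma(x)=\min\{D(q\|p):H(q)\ge x\}.
\end{align*}

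\begin{corollary}
\label{cor:mds}
For every such code and all $x\ge0$,
$\min_{C\in\Pi}I_C(x)\ge U\delta(x)$ and
$\min_{C\in\Gamma}I_C(x)\le\gamma(x)$. Both are equalities for a
systematic code, whose rate function is thus $U\delta+\gamma$ for every
$V\ge U$. In particular, the average guesswork grows at rate at least
$R(1/2)$, with equality for a systematic code.
\end{corollary}

\begin{proof}
Identify $Q\ll P_1$ with a law of $U$ data characters, and let $q$ be the
average of its marginals. Any $U$ users determine the data, so along a path
$\sum_eH_Q(e)=H(Q)\le UH(q)$. Therefore
\begin{align*}
D(Q\|P_1)+\sum_e(H_Q(e)-x)^+
\ge-UE_q\log p-\min(H(Q),Ux)\ge U\delta(x).
\end{align*}
Next, $B=\{v:a_{v1}=0\}$ has fewer than $U$ elements. Form $Q$ by changing
only the law of the first data character, to any $q\ll p$. Then
$D(Q\|P_1)=D(q\|p)$ and, for $v\notin B$,
$H_Q(W^{(v)}|W^B)\ge H_Q(W^{(v)}|X^{(2)},\ldots,X^{(U)})=H(q)$. This proves
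the second inequality.

For a systematic code, the path through the data strings, with $Q$ a
product, attains $U\delta(x)$. Every cut contains a link whose user holds a
data string, and $H_Q(e)\ge x$ for that link forces
$D(Q\|P_1)\ge\gamma(x)$. Finally, $\sup_x(x-\gamma(x))=R(1/2)$.
\end{proof}

For independent users, it is asymptotically optimal to alternate among
users while guessing each one's strings in order of likelihood
\cite{CDCM}. This fails under dependence. Take $U=1$, $V=2$,
$\A=\{0,1,2\}$ and i.i.d.\ character pairs with
\begin{align*}
P_1(0,1)=P_1(0,2)=0.35,\qquad P_1(1,0)=0.2,\qquad P_1(2,0)=0.1.
\end{align*}
With probability $10^{-k}$ every pair is $(2,0)$. Both users then hold
their least likely string, and the alternating strategy needs at least
$3^k$ queries. However, one of the users always has at most $k/2$ non-zero
characters, and there are at most $2^k2^{k/2}$ such strings. So
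$2(\sqrt8)^k$ queries always suffice, and $\sqrt8<3$.

\section{Examples Without an LDP}
\label{sec:counter}

Both examples have $U=V=1$ and a binary alphabet.

\emph{Existence of the limits \eqref{eq:Lambda} is not enough.} For odd
$k$, let $P_k$ be the equal mixture of the uniform laws on nested sets of
sizes $1$ and $2^k$. For even $k$, use three nested sets, of sizes $1$,
$2^{k/2}$ and $2^k$. The limits exist and equal $\alpha^+\log2$. Put
$Z_k=k^{-1}\log_2\Gopt$. Along even $k$, $P(Z_k\in[1/3,2/3])\to1/3$. Along
odd $k$, $P(Z_k\in(1/4,3/4))\le2^{-k/4}$. No rate function is compatible
with both.

\emph{Countably many states are too many.} Let $\xi_t$ be the stationary
chain on $\{0,1,\ldots\}$ that increases by one with probability $0.9$ and
otherwise resets to $0$. Let $n_j=2^{2^j}$ and
$\mathcal Z=\bigcup_{j\ge1}[n_j,2n_j)$. The $t$-th character is $0$ if
$\xi_t\in\mathcal Z$, and is a fresh fair bit otherwise. Because of the
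resets, this stationary source is $\phi$-mixing at an exponential rate.

Let $p_k$ be the largest probability of a string of length $k$. Since
$p_k\le P(\Gopt\le\exp(k\epsilon))\le p_k\exp(k\epsilon)$, an LDP would
force $k^{-1}\log p_k\to-I(0)$. For $k=n_j$, starting at $\xi_1=n_j$ and
never resetting gives $p_k\ge0.1\,(0.81)^k$.

Now take $k=n_j^{3/2}$. The event $\xi_1\ge n_{j+1}-k$ has
super-exponentially small probability. Outside it, at most $2n_j$
characters are forced to be $0$ before the first reset. At most two thirds
of the later ones are forced, as $\mathcal Z$ contains at most two thirds of
any initial segment of the non-negative integers. Thus
$p_k\le2^{-k/3+o(k)}$. Since $2^{-1/3}<0.81$, there is no LDP.

\section{Discussion}
\label{sec:disc}

Independence is not needed for a large deviation theory of multi-user
guesswork. The order statistic used in \cite{CDCM} is replaced by paths and
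cuts, and R\'enyi entropy by the functional \eqref{eq:Phi}. For a designer,
paths govern the chance of an early breach, while cuts govern the average
cost of an attack.

The examples of Section \ref{sec:counter} show that an LDP cannot hold for
all sources, but we do not claim that regularity is necessary. For sources
with memory, $\Lambda_C$ is given as a limit and not in closed form,
although \eqref{eq:win2} approximates it to within $O(1/l)$ from blocks of
length $l$ in the stationary $\psi$-mixing case. We have not extended the
pointwise approximation of the guesswork mass function in \cite{CDCM}, nor
treated a number of users that grows with $k$.

\end{document}
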